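\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Da{\Lambda^\alpha}
\def\tu{\widetilde u}

\begin{document}

\title[Fractal Burgers equation: a direct proof of stability]
{A direct proof of asymptotic stability for entropy solutions
to the fractal Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider bounded entropy solutions of
$u_t+(-\partial_x^2)^{\alpha/2}u+uu_x=0$ with $\alpha\in(0,1]$.
Alibaud, Imbert \& Karch (SIAM J. Math. Anal. {\bf 42} (2010),
354--376) proved that an integrable perturbation of a non-decreasing
solution decays in $L^p$ at the rate of the linear equation, and they
deduced the large time profiles for step-like data. Their proof
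combines a parabolic regularization, the Nash and Stroock--Varopoulos
inequalities, and an iteration on $p$. We obtain the same theorems by
inserting one explicit test function into the weak formulation: the
fractional heat kernel, centered on a suitable curve. From the theory
of entropy solutions we use only well-posedness and the
$L^1$-contraction principle.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the large time behavior of solutions to the
fractal Burgers equation
\begin{align}
&u_t+\Da u+uu_x=0,\quad x\in\R,\ t>0,\label{eq}\\
&u(x,0)=u_0(x),\label{ic}
\end{align}
where $\Da$ is the Fourier multiplier with symbol $|\xi|^\alpha$ and
$u_0\in L^\infty(\R)$. Unless otherwise stated, $0<\alpha\le1$. The
data of main interest are integrable perturbations of an increasing
step:
\begin{equation}\label{step}
u_0-U_0\in L^1(\R),\quad\mbox{where}\quad
U_0(x)\equiv\begin{cases}u_-,&x<0,\\ u_+,&x>0,\end{cases}
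\qquad u_-<u_+.
\end{equation}
We write $u(t)=u(\cdot,t)$ and $S_\alpha(t)=e^{-t\Da}$, and we denote
the norm of $L^p(\R)$ by $\|\cdot\|_p$.

\subsection{Known results}

For $\alpha\in(1,2)$, Karch, Miao and Xu \cite{KMX} showed that
solutions with $BV$ data satisfying \eqref{step} approach a
rarefaction wave. For $\alpha\le1$, problem \eqref{eq}--\eqref{ic} is
well-posed in the class of entropy solutions of Alibaud \cite{A07},
and the asymptotic profiles were found by Alibaud, Imbert and Karch
\cite{AIK}. Their central result is the stability estimate stated as
Theorem~\ref{thm:stab} below.

The proof in \cite{AIK} has two parts. First, the term
$-\varepsilon u_{xx}$ is added to \eqref{eq}, and the resulting smooth
solutions are estimated by the method of \cite{KMX}. This requires
$L^p$-energy inequalities, the Stroock--Varopoulos and Nash
inequalities, and an induction over $p=2^n$ with control of the
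constants. Second, the regularized solutions are shown to converge to
the entropy solution, by doubling the variables in the regularized
equation and by a compactness argument.

For $\alpha=1$, Albritton and Beekie \cite{AB} later removed the
monotonicity assumption and treated general fluxes in any dimension.
Their constant depends on the $L^\infty$-norms of the data, and they
rely on regularity theory and fundamental solution bounds for critical
drift-diffusion equations.

\subsection{Main results}

We give a short proof of the following estimate, with the same
hypotheses and the same dependence of the constant as in \cite{AIK}.

\begin{theorem}[{\cite[Thm.~1.1]{AIK}}]\label{thm:stab}
Let $0<\alpha\le1$. There is $C=C(\alpha)>0$ with the following
property. If $u_0,\tu_0\in L^\infty(\R)$, if $\tu_0$ is non-decreasing
and if $u_0-\tu_0\in L^1(\R)$, then the corresponding entropy
solutions satisfy
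\begin{equation}\label{stab}
\|u(t)-\tu(t)\|_p\le Ct^{-\frac1\alpha(1-\frac1p)}\|u_0-\tu_0\|_1
\end{equation}
for every $p\in[1,+\infty]$ and $t>0$.
\end{theorem}

The two convergence theorems of \cite{AIK} are then obtained with no
further tool. In both statements, $u$ is the entropy solution whose
datum $u_0\in L^\infty(\R)$ satisfies \eqref{step}, and $C$ depends
only on $\alpha$.

\begin{theorem}[Linear profile, {\cite[Thm.~1.3]{AIK}}]\label{thm:lin}
If $0<\alpha<1$, then for every $p\in[1,+\infty]$ and $t>0$,
\begin{equation*}
\begin{split}
\|u(t)-S_\alpha(t)U_0\|_p\le{}&
Ct^{-\frac1\alpha(1-\frac1p)}\|u_0-U_0\|_1\\
&+C(u_+-u_-)\max\{|u_-|,|u_+|\}\,t^{1-\frac1\alpha(1-\frac1p)}.
\end{split}
\end{equation*}
The right-hand side tends to zero as $t\to+\infty$ when
$p>\frac1{1-\alpha}$.
\end{theorem}

\begin{theorem}[Self-similar profile, {\cite[Thms.~1.5 and 1.6]{AIK}}]
\label{thm:self}
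If $\alpha=1$, the entropy solution $U$ with datum $U_0$ satisfies
$U(x,t)=U(x/t,1)$, and for every $p\in[1,+\infty]$ and $t>0$,
$$
\|u(t)-U(t)\|_p\le Ct^{-(1-\frac1p)}\|u_0-U_0\|_1.
$$
\end{theorem}

The qualitative description of the profile $U(1)$, which complements
these results in \cite{AIK}, is not revisited here.

\subsection{Method of proof}

Let $p_\alpha$ be the kernel of $S_\alpha$ and let $v=u-\tu$. The usual
Duhamel formula does not directly control $v$, because
$\|\partial_xp_\alpha(t)\|_1=ct^{-1/\alpha}$ is not integrable at
$t=0$ when $\alpha\le1$. However,
$\int_\R|x\,\partial_xp_\alpha(x,t)|\,dx=1$ for all $t$, so a
one-sided Lipschitz bound on the flux removes the singularity. We
create such a bound by moving the center of the kernel with the speed
$\tu\pm M$, where $M$ is the supremum of $|v|$ on $\R\times[s,t]$.
Ole\u{\i}nik's inequality $u_x\le1/t$ then yields
\begin{equation}\label{key}
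\|v(t)\|_\infty\le\|S_\alpha(t-s)v(s)\|_\infty+3M\log\frac ts.
\end{equation}
When $s/t$ is close to $1$, the last term can be absorbed, and
\eqref{stab} follows. The argument applies to the entropy solutions
themselves, with or without shocks. Thus both parts of the proof in
\cite{AIK} become unnecessary, as does the $L^p$-gradient estimate
used there for Theorem~\ref{thm:lin}.

Several ingredients have precedents. Freezing a drift along its flow
in Duhamel's formula is a known device for linear supercritical
equations; see Chaudru de Raynal, Menozzi and Priola \cite{CMP}, who
also use weighted integrals of $\nabla p_\alpha$, and Menozzi and
Zhang \cite{MZ}. Adding a constant to the speed of a curve in order to
give a sign to a flux is familiar from the classical proof of finite
speed of propagation. Ole\u{\i}nik's inequality \cite{Ol} was extended
to \eqref{eq} by Alibaud and Andreianov \cite[Prop.~3.1]{AA}. As their
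proof depends on the vanishing viscosity theorem of \cite{AIK}, we
derive it instead from a symmetry and the comparison principle. This
is in the spirit of B\'enilan and Crandall \cite{BC}, and we claim no
novelty for that step. Finally, for $\alpha\in(1,2)$, Phan and
Stefanov \cite{PS} use the bound $v_x\le1/t$ to pass from an integral
norm to the supremum norm. Combined in that way with the
$L^1$-contraction, it would give only the rate $t^{-1/2}$ here. What
the present note adds is inequality \eqref{key} and the resulting
proof.

\subsection{Organization of the article}

Section~\ref{sec:entropy} lists the facts that we quote and derives
Ole\u{\i}nik's inequality. Duhamel's formula along a curve is
established in Section~\ref{sec:duhamel}. Inequality \eqref{key} and
the three theorems are proved in Section~\ref{sec:proofs}.

\section{Entropy solutions and Ole\u{\i}nik's inequality}
\label{sec:entropy}

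\subsection{The operator $\Da$ and its kernel}

For every $r>0$, the L\'evy--Khintchine formula gives
$\Da=\Lambda_r^{(\alpha)}+\Lambda_r^{(0)}$, where, with a constant
$G_\alpha>0$,
\begin{align*}
\Lambda_r^{(\alpha)}\varphi(x)&\equiv-G_\alpha\int_{|z|\le r}
\frac{\varphi(x+z)-\varphi(x)-z\varphi_x(x)}{|z|^{1+\alpha}}\,dz,\\
\Lambda_r^{(0)}\varphi(x)&\equiv-G_\alpha\int_{|z|>r}
\frac{\varphi(x+z)-\varphi(x)}{|z|^{1+\alpha}}\,dz.
\end{align*}
In particular, $\Da$ is bounded from $W^{2,1}(\R)$ to $L^1(\R)$.

The operator $S_\alpha(t)$ is the convolution with
$p_\alpha(x,t)=t^{-1/\alpha}P_\alpha(xt^{-1/\alpha})$, and
$\partial_tp_\alpha=-\Da p_\alpha$. The function $P_\alpha$ is a
smooth, even probability density, it is non-increasing on
$(0,+\infty)$, and all its derivatives are integrable. These classical
facts follow from Bochner's subordination formula, which represents
$P_\alpha$ as a mixture of centered Gaussians (see
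\cite[\S30]{Sato}). Interpolating between $p=1$ and $p=+\infty$, we
have
\begin{equation}\label{kernel}
\|p_\alpha(t)\|_p\le\big(P_\alpha(0)\,t^{-\frac1\alpha}\big)^{1-\frac1p}.
\end{equation}

\subsection{Well-posedness}

\begin{defin}[\cite{A07}]\label{def}
We call $u\in L^\infty(\R\times(0,+\infty))$ an \emph{entropy
solution} of \eqref{eq}--\eqref{ic} if
\begin{multline*}
\int_0^{+\infty}\!\!\int_\R\Big(\eta(u)\varphi_t+q(u)\varphi_x
-\eta(u)\Lambda_r^{(\alpha)}\varphi
-\varphi\,\eta'(u)\Lambda_r^{(0)}u\Big)\,dx\,dt\\
+\int_\R\eta(u_0(x))\varphi(x,0)\,dx\ge0
\end{multline*}
whenever $r>0$, $0\le\varphi\in\mathcal D(\R\times[0,+\infty))$,
$\eta\in C^2(\R)$ is convex and $q'(z)=z\eta'(z)$.
\end{defin}

The next theorem is the only result on the nonlinear equation that we
quote.

\begin{theorem}[\cite{A07}]\label{thm:wp}
Each $u_0\in L^\infty(\R)$ gives rise to exactly one entropy solution
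$u$, and $u\in C([0,+\infty);L^1_{loc}(\R))$ with $u(0)=u_0$. Any two
entropy solutions $u$ and $w$ satisfy
\begin{equation}\label{contraction}
\int_\R(u(t)-w(t))^+\,dx\le\int_\R(u_0-w_0)^+\,dx
\quad\mbox{for all }t>0.
\end{equation}
\end{theorem}

Inequality \eqref{contraction} is the limit, over balls of growing
radius, of Alibaud's local contraction estimate, whose version with
positive parts is recorded in \cite[Section~2]{EJ}. It contains the
comparison principle and the bound
$\|u(t)-w(t)\|_1\le\|u_0-w_0\|_1$. Comparison with constant solutions
gives $\|u(t)\|_\infty\le\|u_0\|_\infty$. None of this carries
information on diffusive decay, since it all holds for the inviscid
Burgers equation as well.

\subsection{Galilean invariance and Ole\u{\i}nik's inequality}

\begin{lemma}\label{lem:oleinik}
Let $u$ be an entropy solution and let $t>0$. Then $u(t)$ has a
right-continuous representative, which satisfies
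\begin{equation}\label{oleinik}
u(x,t)-u(x-h,t)\le\frac ht\quad\mbox{for all }x\in\R,\ h>0.
\end{equation}
If $u_0$ is non-decreasing, so is $u(t)$.
\end{lemma}

\begin{proof}
For $k>0$, the function $w(x,t)\equiv u(x-kt,t)+k$ is the entropy
solution with datum $u_0+k$. Indeed, after the substitution $x=y+kt$,
the inequality of Definition~\ref{def} for $w$ and $(\eta,q,\varphi)$
becomes the inequality for $u$ and the admissible triple
$$
\eta(z+k),\qquad q(z+k)-k\eta(z+k),\qquad\varphi(y+kt,t).
$$
Since $u_0\le u_0+k$, the comparison principle gives
$u(x,t)\le u(x-kt,t)+k$ for every $t>0$ and a.e.~$x$. The choice
$k=h/t$ yields \eqref{oleinik} for a.e.~$x$. Hence
$x\mapsto u(x,t)-x/t$ has a non-increasing, right-continuous
representative, for which \eqref{oleinik} holds everywhere. The last
assertion follows by comparing $u$ with its translates in $x$.
\end{proof}

From now on, we always use this representative. Note that
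$|u(x,t)|\le\|u(t)\|_\infty$ then holds at every point, and likewise
for the difference of two solutions.

\section{Duhamel's formula along a curve}\label{sec:duhamel}

\begin{lemma}\label{lem:duhamel}
Let $u$ be an entropy solution, let $0\le s<t<T$ and let
$X\in C^1([s,t])$. Then
\begin{multline}\label{duhamel}
\big(S_\alpha(T-t)u(t)\big)(X(t))=\big(S_\alpha(T-s)u(s)\big)(X(s))\\
+\int_s^t\!\int_\R\Big(\frac{u^2}2-X'(\tau)u\Big)(X(\tau)+y,\tau)\;
\partial_yp_\alpha(y,T-\tau)\,dy\,d\tau.
\end{multline}
\end{lemma}

\begin{proof}
The choices $\eta(z)=\pm z$ in Definition~\ref{def} show that $u$
solves \eqref{eq} in the sense of distributions. By
Theorem~\ref{thm:wp}, $u$ and $u^2$ are continuous in time with values
in $L^\infty(\R)$ weak-$*$. Therefore, for all $a,b\ge0$,
\begin{equation}\label{weak}
\int_\R(u(b)-u(a))\,\psi\,dx
=\int_a^b\!\int_\R\Big(\frac{u^2}2\,\psi_x-u\,\Da\psi\Big)\,dx\,d\tau,
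\end{equation}
first for $\psi\in\mathcal D(\R)$ and then, by density, for
$\psi\in W^{2,1}(\R)$.

Set $\varphi(x,\tau)\equiv p_\alpha(x-X(\tau),T-\tau)$. Since $T>t$,
this function belongs to
$C([s,t];W^{2,1}(\R))\cap C^1([s,t];L^1(\R))$, and
$\varphi_\tau=\Da\varphi-X'\varphi_x$. Write the increment of
$\int_\R u\varphi\,dx$ between $\tau$ and $\tau+h$ as
$$
\int_\R u(\tau+h)\big(\varphi(\tau+h)-\varphi(\tau)\big)\,dx
+\int_\R\big(u(\tau+h)-u(\tau)\big)\varphi(\tau)\,dx,
$$
and apply \eqref{weak} to the second term. Dividing by $h$ and letting
$h\to0$, we get
$$
\frac d{d\tau}\int_\R u\varphi\,dx
=\int_\R\Big(u\varphi_\tau+\frac{u^2}2\varphi_x-u\Da\varphi\Big)dx
=\int_\R\Big(\frac{u^2}2-X'u\Big)\varphi_x\,dx.
$$
The right-hand side is continuous in $\tau$, and integration over
$[s,t]$ gives \eqref{duhamel}.
\end{proof}

The inner integral in \eqref{duhamel} will be estimated by pairing $y$
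with $-y$.

\begin{lemma}\label{lem:pair}
Let $K\ge0$, and let $F\in L^\infty(\R)$ satisfy $F(y)-F(-y)\ge-2Ky$
for $y>0$. Then $\int_\R F(y)\,\partial_yp_\alpha(y,t)\,dy\le K$ for
every $t>0$.
\end{lemma}

\begin{proof}
The function $\partial_yp_\alpha$ is odd, and it is non-positive for
$y>0$. Hence the integral equals
\begin{equation*}
\int_0^{+\infty}\!\big(F(y)-F(-y)\big)\partial_yp_\alpha\,dy
\le-2K\int_0^{+\infty}\!y\,\partial_yp_\alpha\,dy
=2K\int_0^{+\infty}\!p_\alpha\,dy=K.
\end{equation*}
There is no boundary term, since $p_\alpha(t)$ is monotone and
integrable on $(0,+\infty)$.
\end{proof}

\section{Key estimate and asymptotic study}\label{sec:proofs}

\begin{prop}\label{prop:key}
Let $u$ and $\tu$ be entropy solutions with $\tu_0$ non-decreasing,
and let $v\equiv u-\tu$. Then \eqref{key} holds for all $0<s<t$, with
$M\equiv\sup_{s\le\tau\le t}\|v(\tau)\|_\infty$.
\end{prop}

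\begin{proof}
By Lemma~\ref{lem:oleinik}, for all $a<b$ and $\tau>0$,
\begin{equation}\label{slopes}
0\le\tu(b,\tau)-\tu(a,\tau)\le\frac{b-a}\tau
\quad\mbox{and}\quad
v(b,\tau)-v(a,\tau)\le\frac{b-a}\tau.
\end{equation}

{\it Step 1: choice of the curve.} On $\R\times[s,t]$, the function
$\tu$ is bounded and uniformly Lipschitz in $x$. Being continuous in
time with values in $L^1_{loc}(\R)$, it is jointly continuous. Thus,
for any $x\in\R$ and $\sigma\in\{-1,1\}$, the Cauchy--Lipschitz
theorem provides $X\in C^1([s,t])$ with
$$
X'(\tau)=\tu(X(\tau),\tau)+\sigma M,\qquad X(t)=x.
$$
Let $T>t$. We write \eqref{duhamel} along this curve for $u$ and for
$\tu$, subtract, and multiply by $\sigma$:
\begin{multline}\label{difference}
\sigma\big(S_\alpha(T-t)v(t)\big)(x)
=\sigma\big(S_\alpha(T-s)v(s)\big)(X(s))\\
+\int_s^t\!\int_\R F(y,\tau)\,\partial_yp_\alpha(y,T-\tau)\,dy\,d\tau.
\end{multline}
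Since $(u^2-\tu^2)/2=\tu v+v^2/2$, we have, omitting the variable
$\tau$,
$$
F(y)=\sigma\big(\tu(X+y)-\tu(X)\big)\,v(X+y)-g\big(v(X+y)\big),
\qquad g(z)\equiv Mz-\sigma\frac{z^2}2.
$$

{\it Step 2: one-sided bound on the flux.} By \eqref{slopes}, the
first term of $F(y)$ is at most $M|y|/\tau$ in absolute value.
Moreover, $0\le g'\le2M$ on $[-M,M]$; this is the purpose of the extra
speed $\sigma M$. The mean value theorem and \eqref{slopes} therefore
give, for $y>0$,
$$
g\big(v(X+y)\big)-g\big(v(X-y)\big)\le2M\cdot\frac{2y}\tau.
$$
Altogether, $F(y)-F(-y)\ge-6My/\tau$ for $y>0$.

\medskip

{\it Conclusion.} By Lemma~\ref{lem:pair}, the inner integral in
\eqref{difference} is at most $3M/\tau$. Since $x$ and $\sigma$ are
arbitrary and $S_\alpha(T-t)$ is a contraction on $L^\infty(\R)$,
$$
\|S_\alpha(T-t)v(t)\|_\infty
\le\|S_\alpha(t-s)v(s)\|_\infty+3M\log\frac ts.
$$
As $T\downarrow t$, we have $S_\alpha(T-t)v(t)\to v(t)$ in
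$L^\infty(\R)$ weak-$*$, and \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $v\equiv u-\tu$ and $m\equiv\|u_0-\tu_0\|_1$, so that
$\|v(t)\|_1\le m$ for all $t$ by \eqref{contraction}. Fix $R>0$ and
set
$$
N\equiv\sup_{0<t\le R}t^{1/\alpha}\|v(t)\|_\infty,
$$
which is finite because $v$ is bounded. For $t\in(0,R]$, we apply
\eqref{key} with $s=\theta t$, where $\theta\equiv e^{-\alpha/8}$.
Then $M\le(\theta t)^{-1/\alpha}N$, and by \eqref{kernel},
$$
t^{1/\alpha}\|v(t)\|_\infty
\le P_\alpha(0)(1-\theta)^{-1/\alpha}\,m+\frac{3\alpha}8\,e^{1/8}N.
$$
The coefficient of $N$ is less than $1/2$. Taking the supremum over
$t\in(0,R]$, we find
$$
N\le C_0m,\quad\mbox{where}\quad
C_0\equiv2P_\alpha(0)(1-\theta)^{-1/\alpha}.
$$
As $R$ is arbitrary, $\|v(t)\|_\infty\le C_0mt^{-1/\alpha}$ for all
$t>0$. The inequality $\|v\|_p\le\|v\|_1^{1/p}\|v\|_\infty^{1-1/p}$
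now gives \eqref{stab} with $C=\max\{1,C_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $U$ be the entropy solution with datum $U_0$.
Theorem~\ref{thm:stab} bounds $u(t)-U(t)$, so it remains to compare
$U(t)$ with $H\equiv S_\alpha(t)U_0$.

Set $L\equiv\max\{|u_-|,|u_+|\}$. For $\sigma\in\{-1,1\}$, apply
\eqref{duhamel} to $U$ with $s=0$ and $X(\tau)=x+\sigma L(t-\tau)$, and
multiply by $\sigma$. The flux becomes $LU+\sigma U^2/2$. It is
non-decreasing in space, because $U(\tau)$ is non-decreasing and
$|U|\le L$. Lemma~\ref{lem:pair} with $K=0$ yields
$$
\sigma\big(S_\alpha(T-t)U(t)\big)(x)
\le\sigma\big(S_\alpha(T)U_0\big)(x+\sigma Lt).
$$
Letting $T\downarrow t$, we obtain
$$
H(x-Lt)\le U(x,t)\le H(x+Lt).
$$
Since $H'=(u_+-u_-)p_\alpha(t)\ge0$, the value $H(x)$ lies between the
same bounds. Consequently,
$$
\|U(t)-H\|_p\le\|H(\cdot+Lt)-H(\cdot-Lt)\|_p
\le2Lt\,(u_+-u_-)\|p_\alpha(t)\|_p,
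$$
and we conclude by \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
We use the standard scaling argument, as in \cite{AIK}. For $\alpha=1$
and $\lambda>0$, the function $U(\lambda x,\lambda t)$ is an entropy
solution: its inequality in Definition~\ref{def} with radius $r$ is
the one for $U$ with radius $\lambda r$. Its datum is again $U_0$, so
it coincides with $U$ by uniqueness. This gives $U(x,t)=U(x/t,1)$. The
decay estimate is \eqref{stab} with $\tu=U$.
\end{proof}

\end{document}
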